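\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Haglund's conjecture at $t=q^2$]{Haglund's conjecture at $t=q^2$ and doubling of the Jack parameter for nearly rectangular shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Haglund's Schur positivity conjecture at $t=q^2$, coefficientwise in $q$, for three families of nearly rectangular partitions. They include all rectangles and all partitions with two rows. Every non-zero Schur coefficient is an explicit product of $q$-integers and a power of $q$. For the rectangles and two of the families we also show that the Jack polynomial with any parameter $\alpha>0$ expands non-negatively in the Jack polynomials with parameter $2\alpha$, as conjectured by Anshelevich and Huang. Neither conjecture is settled here in general.
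\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Schur expansions of the modified Macdonald polynomials have been studied intensively. Much less is known for the integral forms $J_\lambda(x;q,t)$, whose Schur coefficients contain terms of both signs. Haglund conjectured that the signs disappear on the curves $t=q^k$: for all partitions $\lambda,\mu$ and all positive integers $k$,
\begin{equation}\label{Hag}
\frac{\langle J_\lambda(x;q,q^k),s_\mu\rangle}{(1-q)^{|\lambda|}}\in\mathbb Z_{\geq0}[q],
\end{equation}
see \cite{AHW,Bh}. The case $k=1$ is immediate, since $J_\lambda(x;q,q)$ is a multiple of $s_\lambda$. Yoo \cite{Y1,Y2} found formulas for the coefficients in several cases, among them one-row, two-column and certain hook shapes. Bhattacharya \cite{Bh} proved the conjecture for the multiplicity one pairs. For $k=2$, He \cite{He} used symplectic forms over finite fields to show that the Schur coefficients of the Macdonald polynomials are non-negative when $q$ is an odd prime power. That result holds for all shapes, but it concerns values rather than coefficients of the polynomial in \eqref{Hag}.

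In the limit $q\to1$ the conjecture says that the Jack polynomials with parameter $1/k$ are Schur positive. Anshelevich and Huang \cite{AH} recently proposed a generalization: the Jack polynomials with parameter $\alpha_1$ should all expand non-negatively in those with parameter $\alpha_2$ if and only if $\alpha_2/\alpha_1$ is a positive integer. They showed that the condition is necessary, and proved positivity for $(\alpha_1,\alpha_2)=(1/2,1)$ and $(1,2)$. The proof uses Gelfand pairs, which are not available for a general parameter.

In this paper we consider the first non-trivial case of both conjectures, $k=2$ and $\alpha_2=2\alpha_1$. The partitions that we treat are obtained from a rectangle by shortening the last row, lengthening the first row, or attaching an incomplete column. For all of them we prove \eqref{Hag} with $k=2$, by factoring each coefficient into $q$-integers. For the rectangles and the first two families we prove that $P_\lambda(x;q,t^2)$ expands non-negatively in the basis $P_\mu(x;q,t)$ whenever $0<q,t<1$, and we determine the support of the expansion. This gives the corresponding cases of the Anshelevich--Huang conjecture for every $\alpha_1>0$. By duality it also gives, for every Jack polynomial, the positivity of all coefficients indexed by two-column partitions.

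The rectangular case is equivalent to one of the vanishing integrals of Rains and Vazirani \cite{RV}, who used affine Hecke algebras. We include an elementary proof of the part that we need. The row modifications then follow from the Pieri rule, because the one-row polynomial with parameter $t^2$ is a one-row polynomial with parameter $t$ in twice as many variables. At $t=q$ the weight of the integral becomes a Vandermonde determinant, and we evaluate the integral by the expansion in pairs of rows that underlies de Bruijn's Pfaffian formula \cite{dB}.

Our results fall short of the full conjectures in two ways. We do not treat $k\geq3$, and even for $k=2$ we do not treat general partitions with three or more rows.

\subsection{Organization of the paper}
Section \ref{S2} collects the facts on Macdonald polynomials that we use. In Section \ref{S3} we compare the parameters $t$ and $t^2$, and deduce the results on Jack polynomials. The product formulas at $t=q^2$ are derived in Section \ref{S4}, and Section \ref{S5} contains examples. In Section \ref{S6} we indicate which step fails for $k\geq 3$.

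\section{Macdonald polynomials and difference operators}\label{S2}

In this section we fix the notation. The facts stated here are standard, see \cite[Chapter VI]{Mac}. We assume that $0<q,t<1$, and write $[n]=(1-q^n)/(1-q)$.

For a cell $s$ of a partition $\lambda$, let $a(s)$ and $l(s)$ be its arm and leg lengths. Put
\begin{equation}
c_\lambda=\prod_{s\in\lambda}\bigl(1-q^{a(s)}t^{l(s)+1}\bigr),\qquad
b_\lambda=\prod_{s\in\lambda}\frac{1-q^{a(s)}t^{l(s)+1}}{1-q^{a(s)+1}t^{l(s)}}>0 .
\end{equation}
The Macdonald polynomial $P_\lambda(x;q,t)$ is the monomial function $m_\lambda$ plus terms that are lower in the dominance order. Its coefficients are continuous in $(q,t)$, and $P_\lambda(x;q,q)=s_\lambda(x)$. We also use $Q_\lambda=b_\lambda P_\lambda$ and $J_\lambda=c_\lambda P_\lambda$. The Cauchy identity reads
\begin{equation}\label{Cauchy}
\sum_\lambda Q_\lambda(x;q,t)P_\lambda(y;q,t)=\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}.
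\end{equation}
In particular, the one-row polynomials $g_m=Q_{(m)}$ have the generating function
\begin{equation}\label{gm}
\sum_{m\geq0}g_m(x;q,t)z^m=\prod_i\frac{(tzx_i;q)_\infty}{(zx_i;q)_\infty}.
\end{equation}

Let us now work with $N$ variables. A \emph{signature} is a sequence of integers $\kappa_1\geq\dots\geq\kappa_N$. Partitions with at most $N$ parts are regarded as signatures by appending zeros. The relation $P_{\kappa+(1^N)}=x_1\cdots x_NP_\kappa$ defines a Laurent polynomial $P_\kappa$ for every signature, and
\begin{equation}\label{inv}
P_\kappa(x^{-1})=P_{\kappa^*}(x),\qquad \kappa^*=(-\kappa_N,\dots,-\kappa_1).
\end{equation}
We write $\kappa\succ\nu$ if $\kappa_1\geq\nu_1\geq\kappa_2\geq\dots\geq\kappa_N\geq\nu_N$, and denote the unit vectors by $\varepsilon_i$. The Pieri rules are
\begin{equation}\label{Pieri}
e_1P_\nu=\sum_i\psi'_{(\nu+\varepsilon_i)/\nu}P_{\nu+\varepsilon_i},\qquad
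g_mP_\nu=\sum_{\substack{\kappa\succ\nu\\|\kappa|=|\nu|+m}}\varphi_{\kappa/\nu}P_\kappa,
\end{equation}
where the first sum is over those $i$ for which $\nu+\varepsilon_i$ is a signature. The coefficients $\psi'$ and $\varphi$ are products of factors $(1-q^at^b)^{\pm1}$ with $a,b\geq0$ and $a+b>0$ \cite[VI (6.24)]{Mac}. Thus they are strictly positive. They are equal to $1$ at $t=q$. Together with \eqref{inv}, the second rule gives
\begin{equation}\label{Pieri2}
g_m(x^{-1})P_\nu(x)=\sum_{\substack{\kappa\prec\nu\\|\kappa|=|\nu|-m}}\varphi_{\kappa^*/\nu^*}P_\kappa(x).
\end{equation}

Let $T_j$ be the shift $x_j\mapsto qx_j$. For $n=0,1$ consider
\begin{equation}
D_n^\pm=\sum_{j=1}^Nx_j^n\,A_j^\pm(x)\,T_j^{\pm1},\qquad
A_j^\pm(x)=\prod_{l\neq j}\frac{t^{\pm1}x_j-x_l}{x_j-x_l}.
\end{equation}
Here $D_0^+$ is the Macdonald operator. Since $P_\kappa(x;q,t)=P_\kappa(x;q^{-1},t^{-1})$, both $D_0^+$ and $D_0^-$ are diagonal:
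\begin{equation}\label{D0}
D_0^\pm P_\kappa=\Bigl(\sum_{i=1}^N\xi_i(\kappa)^{\pm1}\Bigr)P_\kappa,\qquad \xi_i(\kappa)=q^{\kappa_i}t^{N-i}.
\end{equation}
From $[D_0^\pm,e_1]=(q^{\pm1}-1)D_1^\pm$ and \eqref{Pieri} we obtain
\begin{equation}\label{D1}
D_1^\pm P_\nu=\sum_i\psi'_{(\nu+\varepsilon_i)/\nu}\,\xi_i(\nu)^{\pm1}P_{\nu+\varepsilon_i}.
\end{equation}

\section{Doubling of the parameter}\label{S3}

In this section we study the coefficients of the expansion
\begin{equation}\label{Kdef}
P_\lambda(x;q,t^2)=\sum_\mu K_{\lambda\mu}(q,t)\,P_\mu(x;q,t).
\end{equation}
By triangularity, $K_{\lambda\lambda}=1$, and $K_{\lambda\mu}=0$ unless $|\mu|=|\lambda|$ and $\mu\leq\lambda$.

\begin{definition}
Let $c$ and $r$ be positive integers. We consider the following types of partitions with $r$ rows:
\begin{align*}
\text{(I)}&\quad\lambda=(c^{r-1},c-m),&&r\geq2,\quad 0<m<c,\\
\text{(II)}&\quad\lambda=(c+m,c^{r-1}),&&r\geq2,\quad m>0,\\
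\text{(III)}&\quad\lambda=((c+1)^m,c^{r-m}),&&0\leq m<r.
\end{align*}
\end{definition}

The rectangles are the partitions of type III with $m=0$. Every two-row partition is a rectangle or is of type I.

\subsection{Reduction to an integral}
Let $y=(y_1,\dots,y_r)$, and let $(y,ty)$ denote the $N=2r$ variables $(y_1,ty_1,\dots,y_r,ty_r)$. The polynomials $P_\lambda(y;q,t^2)$ are orthogonal for the scalar product \cite[VI (9.5)]{Mac}
\begin{equation}
(f,g)=\int f(y)g(y^{-1})\Delta(y),\qquad
\Delta(y)=\prod_{i\neq j}\frac{(y_i/y_j;q)_\infty}{(t^2y_i/y_j;q)_\infty}.
\end{equation}
All integrals are over the torus $|y_i|=1$ with its Haar probability measure. On this torus $\Delta\geq0$.

If we substitute $(y,ty)$ for $y$ in \eqref{Cauchy}, the right hand side becomes the Cauchy kernel with parameters $(q,t^2)$. Therefore
\begin{equation}\label{CC}
\sum_{\ell(\mu)\leq2r}Q_\mu(x;q,t)P_\mu(y,ty;q,t)=\sum_{\ell(\lambda)\leq r}Q_\lambda(x;q,t^2)P_\lambda(y;q,t^2).
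\end{equation}
Let $\ell(\lambda)\leq r$, and take the scalar product of both sides with $P_\lambda(y;q,t^2)$. We find that $K_{\lambda\mu}=0$ for $\ell(\mu)>2r$, and that otherwise
\begin{equation}\label{Kint}
K_{\lambda\mu}=\gamma_\lambda\,b_\mu(q,t)\,\bigl(P_\mu(y,ty;q,t),P_\lambda(y;q,t^2)\bigr),
\end{equation}
where $\gamma_\lambda>0$ does not depend on $\mu$.

\subsection{Rectangles}
For a rectangle we have $P_{(c^r)}(y)=(y_1\cdots y_r)^c$. Thus we need the functional
\begin{equation}
I_c(f)=\int f(y,ty)\,(y_1\cdots y_r)^{-c}\,\Delta(y)
\end{equation}
on symmetric Laurent polynomials in $2r$ variables.

Let us restrict the operators $D_n^\pm$ to $x=(y,ty)$. The coefficient $A_j^+$ vanishes for $x_j=y_i$, and $A_j^-$ vanishes for $x_j=ty_i$. The other coefficients telescope:
\begin{equation}
A_j^+\big|_{x_j=ty_i}=(1+t)B_i^+,\qquad
A_j^-\big|_{x_j=y_i}=\frac{1+t}{t}B_i^-,\qquad
B_i^\pm=\prod_{l\neq i}\frac{t^{\pm2}y_i-y_l}{y_i-y_l}.
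\end{equation}
Displaying only the $i$th pair of arguments of $f$, we get
\begin{align}
I_c(D_n^+f)&=(1+t)\sum_{i=1}^r\int(ty_i)^nf(y_i,qty_i)\,(y_1\cdots y_r)^{-c}B_i^+\Delta,\label{plus}\\
I_c(D_n^-f)&=\frac{1+t}{t}\sum_{i=1}^r\int y_i^nf(y_i/q,ty_i)\,(y_1\cdots y_r)^{-c}B_i^-\Delta.\label{minus}
\end{align}
The part of $B_i^+\Delta$ that depends on $y_i$ is
\begin{equation}
\prod_{l\neq i}\frac{(qy_i/y_l;q)_\infty\,(y_l/y_i;q)_\infty}{(qt^2y_i/y_l;q)_\infty\,(t^2y_l/y_i;q)_\infty}.
\end{equation}
When the other variables lie on the unit circle, it is holomorphic for $t^2<|y_i|<q^{-1}t^{-2}$. So in the $i$th term of \eqref{plus} we may move the contour to $|y_i|=q^{-1}$, that is, replace $y_i$ by $y_i/q$. This turns $B_i^+\Delta$ into $t^{2r-2}B_i^-\Delta$. Comparison with \eqref{minus} proves the following lemma.

\begin{lemma}\label{shift}
For $n=0,1$ and every symmetric Laurent polynomial $f$,
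\begin{equation}
I_c(D_n^+f)=q^{c-n}\,t^{2r-1+n}\,I_c(D_n^-f).
\end{equation}
\end{lemma}

Put $i'=2r+1-i$. We call a signature $\kappa$ of length $2r$ \emph{$c$-balanced} if $\kappa_i+\kappa_{i'}=c$ for all $i$. The next statement is contained in the results of \cite{RV}.

\begin{proposition}\label{rect}
The number $I_c(P_\kappa)$ is positive if $\kappa$ is $c$-balanced, and is zero otherwise.
\end{proposition}

\begin{proof}
Lemma \ref{shift} with $n=0$ and \eqref{D0} give
\begin{equation}
I_c(P_\kappa)\sum_{i=1}^{2r}\bigl(q^{\kappa_i}-q^{c-\kappa_{i'}}\bigr)t^{2r-i}=0.
\end{equation}
If $\kappa$ is not $c$-balanced, the sum is a non-zero Laurent polynomial in $q,t$. Then $I_c(P_\kappa)$ vanishes on a dense set of parameters, and by continuity it vanishes for all of them.

Now let $\kappa$ be $c$-balanced, let $i\leq r$, and suppose that $\tilde\kappa=\kappa-\varepsilon_i+\varepsilon_{i'}$ is also a signature. Then $d=\kappa_i-\kappa_{i'}\geq2$, and $\nu=\kappa-\varepsilon_i$ is a signature. Lemma \ref{shift} with $n=1$ and \eqref{D1} give
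\begin{equation}
\sum_j\psi'_{(\nu+\varepsilon_j)/\nu}\bigl(\xi_j(\nu)-q^{c-1}t^{2r}\xi_j(\nu)^{-1}\bigr)I_c(P_{\nu+\varepsilon_j})=0.
\end{equation}
By the first part, only $j=i$ and $j=i'$ contribute. We have $\xi_i(\nu)=q^{\kappa_i-1}t^{2r-i}$ and $\xi_{i'}(\nu)=q^{\kappa_{i'}}t^{i-1}$, so the relation becomes
\begin{equation}\label{two}
t\,\psi'_{\kappa/\nu}\bigl(1-q^{d-1}t^{2r-2i}\bigr)I_c(P_\kappa)
=\psi'_{\tilde\kappa/\nu}\bigl(1-q^{d-1}t^{2r-2i+2}\bigr)I_c(P_{\tilde\kappa}).
\end{equation}
The coefficients on both sides are strictly positive.

The map $\kappa\mapsto(\kappa_i-\lceil c/2\rceil)_{i\leq r}$ is a bijection from the $c$-balanced signatures to the partitions with at most $r$ parts. Under this map the move $\kappa\mapsto\tilde\kappa$ is the removal of a cell. Hence these moves and their inverses connect all $c$-balanced signatures, and the numbers $I_c(P_\kappa)$ are positive multiples of one another. For $\kappa=(c^r,0^r)$ the number is positive, by \eqref{Kint} and $K_{\kappa\kappa}=1$.
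\end{proof}

\subsection{Changing one row}
The generating function \eqref{gm} shows that, for $x=(y,ty)$,
\begin{equation}\label{gg}
g_m(y;q,t^2)=g_m(x;q,t),\qquad g_m(y^{-1};q,t^2)=t^mg_m(x^{-1};q,t).
\end{equation}
By \eqref{inv}, the polynomial $P_\lambda(y^{-1};q,t^2)$ is equal to $(y_1\cdots y_r)^{-c}P_{(m)}(y;q,t^2)$ for type I. For type II it is equal to $(y_1\cdots y_r)^{-c}P_{(m)}(y^{-1};q,t^2)$. Thus, up to a positive factor independent of $\mu$, the scalar product in \eqref{Kint} is $I_c(g_m(x)P_\mu)$ or $I_c(g_m(x^{-1})P_\mu)$, respectively.

Let $|\mu|=|\lambda|$ and $\ell(\mu)\leq 2r$. Applying \eqref{Pieri}, \eqref{Pieri2} and Proposition \ref{rect}, we obtain
\begin{equation}\label{Ksum}
K_{\lambda\mu}=\gamma'_\lambda\,b_\mu\sum_{\kappa\succ\mu}\varphi_{\kappa/\mu}\,I_c(P_\kappa)\quad\text{(I)},\qquad
K_{\lambda\mu}=\gamma'_\lambda\,b_\mu\sum_{\kappa\prec\mu}\varphi_{\kappa^*/\mu^*}\,I_c(P_\kappa)\quad\text{(II)}.
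\end{equation}
Here $\gamma'_\lambda>0$, and the sums are over $c$-balanced signatures. These have $|\kappa|=rc$, so the size conditions of the Pieri rules hold automatically. The first formula is also valid for rectangles, with $m=0$. Every term in \eqref{Ksum} is positive, which proves the following theorem.

\begin{theorem}\label{T1}
Let $0<q,t<1$, and let $\lambda$ be a rectangle or a partition of type I or II. Then $K_{\lambda\mu}(q,t)\geq0$ for all $\mu$. The inequality is strict if and only if $|\mu|=|\lambda|$, $\ell(\mu)\leq2r$, and there is a $c$-balanced signature $\kappa$ with $\kappa\succ\mu$ (for rectangles and type I) or $\kappa\prec\mu$ (for type II).
\end{theorem}

\subsection{Duality and the Jack limit}
Write $Q_\lambda(x;q,t^2)=\sum_\mu C_{\lambda\mu}Q_\mu(x;q,t)$, so that $C_{\lambda\mu}$ is a positive multiple of $K_{\lambda\mu}$. Since \eqref{CC} holds for every $r$, we have the identity of symmetric functions
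\begin{equation}
P_\mu(y,ty;q,t)=\sum_\lambda C_{\lambda\mu}P_\lambda(y;q,t^2).
\end{equation}
The automorphism $\omega_{q,t}:p_n\mapsto(-1)^{n-1}\frac{1-q^n}{1-t^n}p_n$ takes $P_\lambda(q,t)$ to $Q_{\lambda'}(t,q)$, where $\lambda'$ is the conjugate partition \cite[VI (5.1)]{Mac}. Moreover, $\omega_{q,t^2}$ takes $p_n(y,ty)=(1+t^n)p_n$ to $\omega_{q,t}p_n$. Applying $\omega_{q,t^2}$ to both sides we get
\begin{equation}\label{dual}
Q_{\mu'}(y;t,q)=\sum_\lambda C_{\lambda\mu}\,Q_{\lambda'}(y;t^2,q).
\end{equation}

The Jack polynomial $P_\lambda^{(\alpha)}$ is the limit of $P_\lambda(x;t^\alpha,t)$ as $t\to1$. The transition matrices between these unitriangular bases converge as well. Put $q=t^{2\alpha}$ in \eqref{Kdef} and $t=q^\alpha$ in \eqref{dual}, and pass to the limit. Theorem \ref{T1} then gives the following cases of the conjecture of \cite{AH}.

\begin{corollary}\label{Jack}
Let $\alpha>0$. The coefficient of $P_\mu^{(2\alpha)}$ in $P_\lambda^{(\alpha)}$ is non-negative whenever $\lambda$ or $\mu'$ is a rectangle or a partition of type I or II. In particular, this holds if $\lambda$ has at most two rows, or if $\mu$ has at most two columns.
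\end{corollary}

\section{Schur function expansion}\label{S4}

In this section we put $t=q$, so that $K_{\lambda\mu}=\langle P_\lambda(x;q,q^2),s_\mu\rangle$. We evaluate these coefficients and show that their denominators cancel in the integral form.

Let $h(s)=a(s)+2l(s)+2$. Then
\begin{equation}\label{JP}
\frac{J_\lambda(x;q,q^2)}{(1-q)^{|\lambda|}}=\prod_{s\in\lambda}[h(s)]\cdot P_\lambda(x;q,q^2).
\end{equation}
For a signature $\kappa$ of length $2r$ we define
\begin{equation}
w(\kappa)=\prod_{i=1}^rq^{\kappa_{i'}}\,[\kappa_i-\kappa_{i'}+2r+1-2i].
\end{equation}
If $\lambda$ has exactly $r$ rows, then $w(\lambda)=\prod_{i=1}^r[\lambda_i+2r+1-2i]$ is the product of $[h(s)]$ over the first column of $\lambda$.

\subsection{Expansion of the determinant}
At $t=q$ the weight is $\Delta=\prod_{i\neq j}(1-y_i/y_j)(1-qy_i/y_j)$. A direct multiplication shows that, for $x=(y,qy)$,
\begin{equation}
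\prod_{1\leq i<j\leq2r}(x_i-x_j)=(1-q)^rq^{\binom r2}(y_1\cdots y_r)^{2r-1}\Delta(y).
\end{equation}
The weight therefore cancels the denominator in the bialternant formula for $s_\kappa$. Put $n_i=\kappa_i+2r-i$, and expand the numerator $\det(x_j^{n_i})$ along the $r$ pairs of rows that belong to $(y_p,qy_p)$. We get
\begin{equation}\label{Lap}
s_\kappa(y,qy)\,\Delta(y)=q^{-\binom r2}\sum\operatorname{sgn}(i_1j_1\dots i_rj_r)\prod_{p=1}^rq^{n_{j_p}}\,[n_{i_p}-n_{j_p}]\,y_p^{\,n_{i_p}+n_{j_p}-2r+1}.
\end{equation}
The sum is over all ordered decompositions of $\{1,\dots,2r\}$ into pairs $i_p<j_p$.

Let $\lambda$ be of type III. Then $P_\lambda(y)=(y_1\cdots y_r)^ce_m(y)=m_\lambda(y)$. So a term of \eqref{Lap} can contribute to the scalar product with $P_\lambda$ only if the sums $n_{i_p}+n_{j_p}$ differ from each other by at most one. If two pairs satisfy $i_p<i_l$ and $j_p<j_l$, their sums differ by at least two, because the integers $n_i$ are strictly decreasing. Hence the pairs are nested, and they are the pairs $\{i,i'\}$ in one of the $r!$ orders. Each such term has sign $+1$ and coefficient $w(\kappa)$, and its exponents are the numbers $\kappa_i+\kappa_{i'}$. This proves the following lemma.

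\begin{lemma}\label{nest}
Let $\lambda$ be of type III, and let $\kappa$ be a signature of length $2r$. Then
\[
\bigl(s_\kappa(y,qy),P_\lambda(y;q,q^2)\bigr)=r!\,w(\kappa)
\]
if $(\kappa_i+\kappa_{i'})_{i\leq r}$ is a rearrangement of $\lambda$, and the scalar product is zero otherwise. In particular, $I_c(s_\kappa)=r!\,w(\kappa)$ for every $c$-balanced $\kappa$.
\end{lemma}

Since $b_\mu(q,q)=1$ and $K_{\lambda\lambda}=1$, equation \eqref{Kint} shows that the non-zero coefficients for type III are
\begin{equation}\label{KIII}
K_{\lambda\mu}=w(\mu)/w(\lambda).
\end{equation}

\subsection{Product formulas}
Let $\lambda$ be of type I or II, and let $|\mu|=|\lambda|$ and $\ell(\mu)\leq2r$. By \eqref{Ksum} and Lemma \ref{nest} we have $K_{\lambda\mu}=S(\mu)/S(\lambda)$. Here $S(\mu)$ is the sum of $w(\kappa)$ over the $c$-balanced signatures with $\kappa\succ\mu$ for type I, and with $\kappa\prec\mu$ for type II.

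The interlacing condition confines each entry of $\kappa$ to an interval that depends only on $\mu$, and it forces $\kappa$ to be a signature. Since $\kappa_i=c-\kappa_{i'}$, the entries $\kappa_{i'}$ with $1\leq i\leq r$ range independently over the intervals $u_i\leq\kappa_{i'}\leq v_i$, where
\begin{equation}\label{uv}
\begin{aligned}
\text{(I)}&\qquad u_i=\max(\mu_{i'},\,c-\mu_{i-1}),&v_i&=\min(\mu_{i'-1},\,c-\mu_i),\\
\text{(II)}&\qquad u_i=\max(\mu_{i'+1},\,c-\mu_i),&v_i&=\min(\mu_{i'},\,c-\mu_{i+1}).
\end{aligned}
\end{equation}
Here $\mu_0=+\infty$ and $\mu_{2r+1}=-\infty$. Thus $S(\mu)$ is a product of $r$ single sums. Summing two geometric progressions we find, for $u\leq v$,
\begin{equation}\label{CG}
\sum_{j=u}^vq^j\,[L-2j]=q^u\,[v-u+1]\,[L-u-v].
\end{equation}
It follows that $S(\mu)=0$ if $u_i>v_i$ for some $i$, and that otherwise
\begin{equation}\label{S}
S(\mu)=\prod_{i=1}^rq^{u_i}\,[v_i-u_i+1]\,[c+2r+1-2i-u_i-v_i].
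\end{equation}
In the latter case all the arguments of the $q$-integers are positive. Indeed, $2\kappa_{i'}\leq c$ for $i\leq r$ in any $c$-balanced signature, so $u_i+v_i\leq c$.

It remains to compute $S(\lambda)$. For type I the signatures that contribute are
\[
\kappa=(c^{r-1},\,c-j,\,j,\,0^{r-1}),\qquad 0\leq j\leq\min(m,c-m).
\]
For type II they are
\[
\kappa=(c-j,\,c^{r-1},\,0^{r-1},\,j),\qquad -m\leq j\leq0.
\]
By \eqref{CG}, the sum over $j$ is $[m+1][c-m+1]$ in the first case, and $q^{-m}[m+1][c+m+2r-1]$ in the second. Therefore
\begin{equation}\label{Slam}
S(\lambda)=[m+1]\,w(\lambda)\quad\text{(I)},\qquad S(\lambda)=q^{-m}[m+1]\,w(\lambda)\quad\text{(II)}.
\end{equation}

Let $s_0$ be the cell $(r-1,c-m+1)$ for type I, and the cell $(1,c+1)$ for type II. It has arm length $m-1$ and leg length $0$, so $h(s_0)=m+1$. It does not lie in the first column. Let $H_\lambda$ be the product of $[h(s)]$ over the cells outside the first column, with $s_0$ also omitted for types I and II. All the $q$-integers in the denominators \eqref{KIII} and \eqref{Slam} now cancel in \eqref{JP}, and the factor $H_\lambda$ remains.

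No negative power of $q$ appears. The only exponent $u_i$ that can be negative is $u_1=c-\mu_1$ for type II. If $K_{\lambda\mu}\neq0$, then $\mu_1\leq\lambda_1=c+m$, so $m+u_1\geq0$. Finally, an identity of rational functions that holds for $0<q<1$ holds identically. We have proved our main result.

\begin{theorem}\label{T2}
Let $\lambda$ be of type I, II or III, and let $|\mu|=|\lambda|$. The coefficient of $s_\mu$ in $J_\lambda(x;q,q^2)/(1-q)^{|\lambda|}$ vanishes if $\ell(\mu)>2r$. For $\ell(\mu)\leq2r$ it is given as follows.
\begin{enumerate}
\item For types I and II, it vanishes unless the numbers \eqref{uv} satisfy $u_i\leq v_i$ for all $i$. In that case it equals $H_\lambda S(\mu)$ for type I and $q^mH_\lambda S(\mu)$ for type II, where $S(\mu)$ is the product \eqref{S}.
\item For type III, it vanishes unless $(\mu_i+\mu_{i'})_{i\leq r}$ is a rearrangement of $\lambda$. In that case it equals $H_\lambda\,w(\mu)$.
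\end{enumerate}
Every non-zero coefficient is a non-negative power of $q$ times a product of $q$-integers $[n]$ with $n\geq1$. Hence Haglund's conjecture \eqref{Hag} holds for $k=2$, these partitions $\lambda$, and all $\mu$.
\end{theorem}

A product of $q$-integers is symmetric and unimodal, so the Schur coefficients in Theorem \ref{T2} have these properties too.

\section{Examples}\label{S5}

In this section we write out the formulas in small cases.

\subsection{Two rows}
Let $\lambda=(a,b)$ with $a>b>0$, regarded as a partition of type I with $c=a$. Put
\[
v_1=\min(\mu_3,a-\mu_1),\qquad u_2=\max(\mu_3,a-\mu_1),\qquad v_2=\min(\mu_2,a-\mu_2).
\]
A partition $\mu$ of $a+b$ occurs in the expansion if and only if $\ell(\mu)\leq4$, $\mu_4\leq v_1$ and $u_2\leq v_2$. Its coefficient is then
\begin{equation}
H_\lambda\,q^{\mu_4+u_2}\,[v_1-\mu_4+1]\,[a+3-\mu_4-v_1]\,[v_2-u_2+1]\,[a+1-u_2-v_2].
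\end{equation}
For instance,
\begin{multline}
\frac{J_{(4,2)}(x;q,q^2)}{(1-q)^6}=[2]^2[6]\Bigl([3]^2[7]\,s_{42}+q[3][7]\,(s_{411}+s_{33})+q[2]^3[6]\,s_{321}\\
+q^2[3][5]\,(s_{3111}+s_{222})+q^3[5]\,s_{2211}\Bigr).
\end{multline}
At $q=1$ the coefficient of $m_{(1^6)}$ on the right is $24\cdot1920=2^6\cdot6!$. This agrees with the standard normalization of the Jack polynomials.

\subsection{The square}
For $\lambda=(2,2)$ the $2$-balanced partitions are $(2,2,0,0)$, $(2,1,1,0)$ and $(1,1,1,1)$. Formula \eqref{KIII} gives
\begin{equation}\label{sq}
P_{(2,2)}(x;q,q^2)=s_{22}+\frac{q}{[3]}\,s_{211}+\frac{q^2}{[5]}\,s_{1111}.
\end{equation}
The expansion of Corollary \ref{Jack} is
\begin{equation}
P^{(\alpha)}_{22}=P^{(2\alpha)}_{22}+\frac{2\alpha}{(1+\alpha)(1+2\alpha)}\,P^{(2\alpha)}_{211}+\frac{6\alpha}{(1+\alpha)(2+\alpha)(3+2\alpha)}\,P^{(2\alpha)}_{1111}.
\end{equation}
At $\alpha=1/2$ it coincides with \eqref{sq} at $q=1$.

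\section{Higher powers of the parameter}\label{S6}

Part of the argument applies to the expansion of $P_\lambda(x;q,t^k)$ in the basis $P_\mu(x;q,t)$ for any positive integer $k$. The pairs $(y_i,ty_i)$ are replaced by the strings $(y_i,ty_i,\dots,t^{k-1}y_i)$. Identities \eqref{CC} and \eqref{gg} have direct analogues, and they reduce types I and II to the non-negativity of the corresponding functional $I_c$ on all $P_\kappa$.

The proof of Lemma \ref{shift} does not extend. The operator $D_n^+$ shifts the last variable of a string, and $D_n^-$ shifts the first one. For $k=2$ the two resulting configurations differ by a rescaling of $y_i$, which is absorbed by moving the contour. For $k\geq3$ they do not, and we have no substitute for the two-term relation \eqref{two}.

\begin{thebibliography}{AHW}

\bibitem[AHW]{AHW} P.~Alexandersson, J.~Haglund, and G.~Wang, \emph{Some conjectures on the Schur expansion of Jack polynomials}, arXiv:1810.12763.

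\bibitem[AH]{AH} M.~Anshelevich and Y.-C.~Huang, \emph{Gaussian ensembles, Jack extreme characters, and Jack positivity}, arXiv:2612.40890.

\bibitem[Bh]{Bh} A.~Bhattacharya, \emph{Haglund's positivity conjecture for multiplicity one pairs}, arXiv:2205.11802.

\bibitem[dB]{dB} N.~G.~de~Bruijn, \emph{On some multiple integrals involving determinants}, J. Indian Math. Soc. (N.S.) \textbf{19} (1955), 133--151.

\bibitem[He]{He} J.~He, \emph{A characteristic map for the symmetric space of symplectic forms over a finite field}, arXiv:1906.05966.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[RV]{RV} E.~M.~Rains and M.~Vazirani, \emph{Vanishing integrals of Macdonald and Koornwinder polynomials}, Transform. Groups \textbf{12} (2007), 725--759.

\bibitem[Y1]{Y1} M.~Yoo, \emph{A combinatorial formula for the Schur coefficients of the integral form of the Macdonald polynomials in the two column and certain hook cases}, Ann. Comb. \textbf{16} (2012).

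\bibitem[Y2]{Y2} M.~Yoo, \emph{Schur coefficients of the integral form Macdonald polynomials}, Tokyo J. Math. \textbf{38} (2015).

\end{thebibliography}

\end{document}
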